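\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CH}{\mathcal H}
\newcommand{\CE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Linear temporal entanglement from twisted $R$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a regular unitary solution of the Yang--Baxter equation, with six states per site, whose brickwork circuit has an influence matrix with linearly growing temporal entanglement. This holds for every positive value of the spectral parameter, starting from a stationary product state. Any matrix product state with a fixed overlap with this influence matrix has exponentially large bond dimension. We also show that, at infinite temperature, the temporal entanglement of the charged hard-core gas grows like the square root of time.

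Following the work of Giudice et al.\ on the XXZ circuit, temporal entanglement has been expected to grow logarithmically in interacting integrable circuits, and in any case sublinearly. Our results show that Yang--Baxter integrability implies neither bound.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a finite-dimensional Hilbert space and let $G$ be a unitary operator on $V\otimes V$. The brickwork circuit with gate $G$ is called \emph{Yang--Baxter integrable} if $G$ is a value of an analytic solution of
\be\label{eq:YBE}
\check R_{12}(u)\check R_{23}(u+v)\check R_{12}(v)=\check R_{23}(v)\check R_{12}(u+v)\check R_{23}(u),\qquad \check R(0)=1 .
\ee
Such a circuit commutes with a family of transfer matrices, which generate local conserved charges \cite{VZP}. In this paper, we decide whether this structure restricts the order of growth of temporal entanglement.

We first recall the definition. Fix a time $t$ and put $L=2t$. The sites $1,\dots,L$ form the \emph{bath}, which starts in a product state $\varrho^{\otimes L}$, and the site $0$ is the \emph{probe}. One time step is
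\be\label{eq:step}
U=(G_{12}G_{34}\cdots G_{L-1,L})(G_{01}G_{23}\cdots G_{L-2,L-1}).
\ee
For $v,v'$ in an orthonormal basis of $V$, the matrix element $A(v',v)\coloneqq\bra{v'}U\ket{v}$ in the probe is an operator on the bath. For a sequence $w=(v_n,v_n')_{n=1}^t$ of inputs and outputs, put $A(w)=A(v_t',v_t)\cdots A(v_1',v_1)$. The \emph{influence matrix} is the vector $I_t\in (V^{\otimes 4})^{\otimes t}$ with components
\be\label{eq:IM}
I_t(w,\bar w)=\tr\big(A(w)\,\varrho^{\otimes L}A(\bar w)^\dagger\big).
\ee
Enlarging the bath does not change it. Let $S_t(m)$ be the von Neumann entanglement entropy of $I_t/\|I_t\|$ between the steps $1,\dots,m$ and the steps $m+1,\dots,t$. The \emph{temporal entanglement} is $S_t\coloneqq\max_m S_t(m)$. The problem, which goes back to \cite{GGS}, is whether integrability forces $S_t=O(\log t)$, or at least $S_t=o(t)$.

Our gates have the following form. Let $V=K_0\oplus K_1$ and let $\varphi\colon K_1\otimes K_0\to K_0\otimes K_1$ be any unitary. Extend $\varphi$ by zero to $V\otimes V$ and put
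\be\label{eq:gate}
E\coloneqq\varphi+\varphi^\dagger,\qquad 
\check R(u)\coloneqq 1+\Big(\frac1{\cosh u}-1\Big)E^2+i\tanh(u)\,E .
\ee
This solves \eqref{eq:YBE}; see Proposition \ref{prop:twist}. For $u>0$ it equals the unitary $G=e^{i\theta E}$, where $\theta\in(0,\pi/2)$ and $\sin\theta=\tanh u$. We also allow the \emph{braid limit} $\theta=\pi/2$, which corresponds to $u\to\infty$.

The main result is that these circuits attain the largest possible order of growth.

\begin{Thm}\label{thm:linear}
Let $K_0$ and $K_1$ both have an orthonormal basis labelled by the field $\F=\F_3$, let
\be\label{eq:phi}
\varphi\ket{a,b}=\ket{a+b,\,a-b},
\ee
and let $\varrho$ be the projector onto $\ket0\in K_0$. For every $\theta\in(0,\pi/2]$ there is $c>0$ such that for all large $t$:
\begin{enumerate}
\item $ct\le S_t\le 2t\log 6$;
\item if a unit vector $J$ has Schmidt rank at most $\chi$ across every cut in time, then
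\[
|\langle J,I_t\rangle|^2\le \chi\, e^{-ct}\,\|I_t\|^2 .
\]
\end{enumerate}
\end{Thm}

In the braid limit, we can determine the whole entanglement profile.

\begin{Thm}\label{thm:rate}
In the situation of Theorem \ref{thm:linear} with $\theta=\pi/2$, we have, uniformly in $m$,
\be
S_t(m)=\frac{\log 3}{4}\min(m,t-m)+O(\sqrt t).
\ee
\end{Thm}

Finally, the logarithmic bound also fails at infinite temperature, in a model that has been known for a long time.

\begin{Thm}\label{thm:sqrt}
Let $K_0=\C$ and $K_1=\C^d$ with $d\ge2$, let $\varphi$ be the flip, let $\theta=\pi/2$, and let $\varrho=1/(d+1)$. There are $c,C>0$ such that $c\sqrt t\le S_t\le C\sqrt t$ for all large $t$.
\end{Thm}

\begin{Rem}
These theorems refute the logarithmic and the sublinear bound as statements about Yang--Baxter integrable circuits. They do not decide the growth for the spin-$1/2$ XXZ circuit itself. We also do not know whether linear growth can occur at infinite temperature.
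\end{Rem}

\subsection{Mathematical motivation}

We regard $K_1$ and $K_0$ as the colours of a particle and of a hole. If both are one-dimensional, then \eqref{eq:gate} is the $R$-matrix of the XX chain. If $\varphi$ is the flip, possibly multiplied by diagonal phases, it is the multi-state XX solution of \cite{MaM,Maa}. The gate of Theorem \ref{thm:sqrt} is, up to phases, the charged hard-core gas of \cite{MKP}. Constant solutions on a direct sum were constructed by glueing in \cite{MM}.

For general $\varphi$, the matrix \eqref{eq:gate} is a twist of the XX solution. The twist comes from a unitary representation of the groupoid of particle configurations, in which a hop to the right acts by $\varphi$. The same change of basis is used to remove the gates from a space-time circuit Hamiltonian \cite{Jan,GTV}. It preserves the spectrum of an open chain up to multiplicities, but it is non-local. One may therefore ask which properties of free fermions survive it.

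Temporal entanglement is sensitive to the twist, because each particle injected by the probe advances a second circuit, with gate $\varphi$, by one step. The main difficulty is that $I_t$ is normalized in the Euclidean norm. This norm weights the histories of the probe very differently from their physical probabilities, and it favours those in which all particles are reflected. We prove in Proposition \ref{prop:drift} that a positive fraction of the particles still stays in the bath.

\subsection{Physical motivation}

The influence matrix contains everything that a local probe can learn about the rest of the system. Approximating it by a matrix product state is the basis of a numerical approach to quantum dynamics \cite{BHVC,LSAa}, whose cost is governed by the temporal entanglement.

For dynamics with non-interacting quasiparticles one finds an area law \cite{LSAb}, and the Rule 54 automaton has influence matrices of finite bond dimension \cite{KBP}. The interacting XXZ circuit was studied in \cite{GGS}. The authors solved the dual-unitary case analytically, treated other parameters numerically, and conjectured logarithmic growth. They also gave a semiclassical argument, based on stable quasiparticles, for sublinear growth. For chaotic circuits, linear growth was argued in \cite{FZB}. We know of no earlier example of a Yang--Baxter integrable circuit with superlogarithmic temporal entanglement.

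There is a parallel logarithmic conjecture for the operator entanglement of local observables \cite{ADM}. Square-root counterexamples to it were recently found in \cite{Poz,TD}. That quantity measures spatial entanglement, and it was pointed out in \cite{GGS} that it need not scale like $S_t$. For temporal entanglement, Theorem \ref{thm:linear} leaves no gap between the integrable and the chaotic order of growth.

\subsection{Structure of the paper}

\begin{itemize}
\item Section \ref{sec:general} collects the facts about entanglement and linear circuits that we need.
\item Section \ref{sec:setup} constructs the twist and uses it to separate particles from colours.
\item Section \ref{sec:linear} proves Theorems \ref{thm:linear} and \ref{thm:rate}.
\item Section \ref{sec:infinite} proves Theorem \ref{thm:sqrt}.
\end{itemize}

\section{Generalities about entanglement and linear circuits}\label{sec:general}

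The statements in this section are standard or elementary. We include short proofs to fix conventions.

\subsection{Local measurements and linear codes}

For $0\ne\Psi\in\CH_-\otimes\CH_+$, let $S(\Psi)$ be the entanglement entropy of $\Psi/\|\Psi\|$.

\begin{Lem}\label{lem:measure}
Decompose $\CH_-$ and $\CH_+$ orthogonally into $a$ and $b$ summands, and let $\Psi_{ij}$ be the non-zero components of a unit vector $\Psi$. Then
\be
0\le S(\Psi)-\sum_{i,j}\|\Psi_{ij}\|^2S(\Psi_{ij})\le\log(ab).
\ee
\end{Lem}

\begin{proof}
The decomposition of $\CH_-$ writes the reduced state on $\CH_+$ as a mixture of at most $a$ states. The entropy of such a mixture exceeds the average entropy of its terms by a number in $[0,\log a]$. Now apply the same argument to each term, with the two sides exchanged.
\end{proof}

Let $X_\pm$ be finite-dimensional vector spaces over $\F=\F_3$. For a subspace $C\subseteq X_-\oplus X_+$, put
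\be
\ket C\coloneqq\sum_{c\in C}\ket c\in\ell^2(X_-)\otimes\ell^2(X_+),\qquad C_\pm\coloneqq C\cap X_\pm,\qquad \nu(C)\coloneqq\dim \frac{C}{C_-\oplus C_+}.
\ee

\begin{Lem}\label{lem:code}
The vector $\ket C$ has exactly $3^{\nu(C)}$ non-zero Schmidt coefficients, and they are equal.
\end{Lem}

\begin{proof}
Each coset of $C_-\oplus C_+$ in $C$ contributes a product vector, and these have the same norm. Two elements of $C$ with the same projection to $X_\pm$ differ by an element of $C_\mp$. Hence distinct cosets have disjoint projections to both sides.
\end{proof}

\subsection{The response of a linear circuit}

Consider the brickwork \eqref{eq:step} on the infinite half-line, where each site now carries an element of a field and the gate is the linear map
\be
(a,b)\longmapsto(\gamma a+\delta b,\ \alpha a+\beta b).
\ee
Initially all sites carry $0$. The site $0$ is set to $x_n$ before step $n$, and its value $x_n'$ is read off after that step. By linearity and invariance under time shifts, $x_n'=\sum_{j\le n}r_{n-j}x_j$. We call $r(\zeta)=\sum_{j\ge0}r_j\zeta^j$ the \emph{response} of the circuit.

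\begin{Lem}\label{lem:response}
The response satisfies $r=\gamma+\alpha\delta\,\zeta r/(1-\beta\zeta r)$.
\end{Lem}

\begin{proof}
Let $b_n$ and $a_n$ be the values at site $1$ before and after the gate on $(0,1)$ in step $n$. In terms of generating functions, $x'=\gamma x+\delta b$ and $a=\alpha x+\beta b$. The remaining gates form a copy of the same circuit, with probe at site $1$ and delayed by one layer. Hence $b=\zeta r a$. Eliminating $a$ and $b$ gives the claim.
\end{proof}

\begin{Lem}\label{lem:hankel}
Let $y(\zeta)=\sum_j y_j\zeta^j$ be the response of the gate \eqref{eq:phi} over $\F$. For $0\le k\le n$, the matrix $(y_{j-i})_{k<j\le n,\ 1\le i\le k}$ has rank $\min(k,n-k)$.
\end{Lem}

\begin{proof}
Lemma \ref{lem:response} gives $y=1+\zeta y/(1+\zeta y)$, which is equivalent to
\be
y=\cfrac{1}{1-\cfrac{\zeta}{1+\zeta y}}\,.
\ee
Thus $y$ is the Stieltjes continued fraction with coefficients $\lambda_l=(-1)^{l-1}$, $l\geq 1$. By \cite{Fla}, $y_j$ is the sum over Dyck paths of length $2j$, where a down step from height $l$ has weight $\lambda_l$.

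Cut a Dyck path of length $2(a+b-1)$ after $2a-1$ steps. Its height there is $2i-1$ for some $i\le\min(a,b)$. Reversing the second piece, we get
\be
y_{a+b-1}=\sum_i P_{ai}\,(\lambda_1\cdots\lambda_{2i-1})\,P_{bi},
\ee
where $P_{ai}$ is the weighted number of non-negative paths of length $2a-1$ from $0$ to $2i-1$. The matrix $P$ is unitriangular, so $\det(y_{a+b-1})_{1\le a,b\le l}=\pm1$ for all $l$. For $l=\min(k,n-k)$ this is, up to sign, a maximal minor of the given matrix.
\end{proof}

\section{Setup}\label{sec:setup}

In this section, $K_0$, $K_1$ and $\varphi$ are arbitrary.

\subsection{The twist and the $R$-matrix}

For a word $s\in\{0,1\}^n$, put $K_s=K_{s_1}\otimes\dots\otimes K_{s_n}$, so that $V^{\otimes n}=\bigoplus_sK_s$. Let $\Sigma_{n,N}$ be the set of words with $N$ letters $1$. For $s\in\Sigma_{n,N}$, put $s^\uparrow=0^{n-N}1^N$. We can sort $s$ into $s^\uparrow$ by moves $10\to01$. Applying $\varphi$ at each move gives a unitary
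\be
\CF_s\colon K_s\longrightarrow K_0^{\otimes(n-N)}\otimes K_1^{\otimes N}.
\ee
Two different occurrences of $10$ in a word are disjoint, so the corresponding moves commute. By induction on the number of inversions, $\CF_s$ is therefore independent of the order of the moves. The \emph{twist} is the unitary
\be
\CF\colon V^{\otimes n}\longrightarrow\bigoplus_N\ell^2(\Sigma_{n,N})\otimes K_0^{\otimes(n-N)}\otimes K_1^{\otimes N},\qquad K_s\ni\xi\longmapsto\ket s\otimes\CF_s\xi .
\ee
Let $e=\ket{01}\bra{10}+\ket{10}\bra{01}$ be the hopping term of the XX chain.

\begin{Prop}\label{prop:twist}
We have $\CF E_{j,j+1}\CF^\dagger=e_{j,j+1}\otimes1$. Consequently, \eqref{eq:gate} solves \eqref{eq:YBE}, and $\check R(u)=e^{i\theta E}$ for $\sin\theta=\tanh u$, $|\theta|<\pi/2$.
\end{Prop}

\begin{proof}
If $s'$ arises from $s$ by the move $10\to01$ at $(j,j+1)$, then $\CF_s=\CF_{s'}\varphi_{j,j+1}$. Together with its adjoint, this gives the first statement. Taking $n=3$ reduces \eqref{eq:YBE} to the case $E=e$. There it is the Yang--Baxter equation for the free-fermion six-vertex weights $(\cosh u,\,i\sinh u,\,1)$; see \cite[Section 2]{Maa}. The last statement follows from $E^3=E$.
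\end{proof}

In particular, on an open chain our circuit is unitarily equivalent to a direct sum of particle number sectors of the XX circuit.

\subsection{Separating particles and colours}

From now on we apply $\CF$ to the bath. Its $N$-particle sector becomes $\ell^2(\Sigma_{L,N})\otimes\CK_N$, where
\be
\CK_N\coloneqq K_0^{\otimes(L-N)}\otimes K_1^{\otimes N}
\ee
will be called the \emph{register}. For $N<L$, moving one more particle through all the holes gives a unitary
\be
\Phi_N\coloneqq\CF_{10^{L-N}1^N}\colon K_1\otimes\CK_N\longrightarrow K_0\otimes\CK_{N+1}.
\ee
Write the basis vectors of $V$ as $v=(\sigma,x)$, with $\sigma\in\{0,1\}$ and $x$ a basis vector of $K_\sigma$. Let $a(\sigma',\sigma)$ be the analogue of $A(v',v)$ for the XX circuit with gate $e^{i\theta e}$.

\begin{Lem}\label{lem:separate}
On the $N$-particle sector,
\be
A(v',v)=a(\sigma',\sigma)\otimes
\begin{cases}
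\delta_{x,x'}&\text{if }\sigma=\sigma',\\
\bra{x'}\Phi_N\ket x&\text{if }(\sigma,\sigma')=(1,0),\\
\bra{x'}\Phi_{N-1}^{-1}\ket x&\text{if }(\sigma,\sigma')=(0,1).
\end{cases}
\ee
If $N+\sigma-\sigma'\notin[0,L]$, the operator is zero.
\end{Lem}

\begin{proof}
Sorting the bath first shows that $\CF_{\sigma s}=\CF_{\sigma s^\uparrow}(1\otimes\CF_s)$. By Proposition \ref{prop:twist} for $L+1$ sites, the colour factor of $A(v',v)$ is therefore $\bra{x'}\CF_{\sigma's'^{\uparrow}}^{-1}\CF_{\sigma s^\uparrow}\ket x$, where $s\in\Sigma_{L,N}$ and $s'\in\Sigma_{L,N+\sigma-\sigma'}$. Finally, $\CF_{0s^\uparrow}=1$ and $\CF_{1s^\uparrow}=\Phi_N$.
\end{proof}

We call the three kinds of steps \emph{idle steps}, \emph{pushes} and \emph{pops}. A \emph{history} is a sequence $h=(\sigma_n,\sigma'_n)_{n=1}^t$, and we put
\be
N_m(h)\coloneqq\sum_{n\le m}(\sigma_n-\sigma_n'),\qquad a(h)\coloneqq a(\sigma_t',\sigma_t)\cdots a(\sigma_1',\sigma_1).
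\ee
Fixing the histories of $w$ and $\bar w$ in \eqref{eq:IM} gives an orthogonal decomposition $I_t=\sum_{h,\bar h}I_{h\bar h}$. For every cut, it is of the form considered in Lemma \ref{lem:measure}. It defines a probability distribution on histories:
\be
\QQ(h)\coloneqq\sum_{\bar h}\|I_{h\bar h}\|^2\big/\|I_t\|^2 .
\ee

\section{Linear growth of temporal entanglement}\label{sec:linear}

We now use the data of Theorem \ref{thm:linear}. We first bound the entanglement of $I_{h\bar h}$ in terms of $N_t(h)$, and then show that $N_t$ is of order $t$ under $\QQ$.

\subsection{Entanglement for fixed histories}

Each register has a basis labelled by $\F^L$, and all $\CF_s$ and $\Phi_N$ act on labels by linear bijections. We use the same symbols for these. The bath starts in $\Omega=\ket{0^L}\otimes\ket0$.

Put $\psi_h=a(h)\ket{0^L}$. It vanishes unless $h$ is \emph{admissible}, meaning that $N_m(h)\ge0$ for all $m$. For admissible $h$, the input colours $x\in\F^t$ determine the output colours $Y_hx\in\F^t$ and the final register $B_hx\in\F^L$. Both depend linearly on $x$, and $Y_h$ is lower triangular. By Lemma \ref{lem:separate},
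\be\label{eq:Aw}
A(w)\Omega=\delta_{x',Y_hx}\ \psi_h\otimes\ket{B_hx}.
\ee
Hence $I_{h\bar h}=0$ unless $h$ and $\bar h$ are admissible and $N_t(h)=N_t(\bar h)$. In that case $I_{h\bar h}=\langle\psi_{\bar h},\psi_h\rangle\,\ket{C_{h\bar h}}$, where
\be
C_{h\bar h}\coloneqq\{(x,Y_hx,\bar x,Y_{\bar h}\bar x)\mid B_hx=B_{\bar h}\bar x\}.
\ee

Let $Y^{(n)}$ and $B^{(n)}$ be the output map and the register map for $n\le t$ consecutive pushes. In this process, the $i$-th particle meets the holes $j=i,i+1,\dots$ in turn, and the $i$-th hole is then output. Place the meeting $(i,j)$ on the bond $(j-i,j-i+1)$ in layer $i+j-1$. We obtain the linear brickwork circuit with gate \eqref{eq:phi}, apart from gates that act on zeros or cannot affect the first $n$ outputs. Therefore
\be\label{eq:Yn}
Y^{(n)}_{ji}=y_{j-i}\qquad(1\le i\le j\le n).
\ee

\begin{Prop}\label{prop:fixed}
Suppose that $I_{h\bar h}\ne0$ and that $k=N_m(h)$ and $n=N_t(h)$ satisfy $k\le n$. Then, for the cut after step $m$, we have $\nu(C_{h\bar h})\ge\min(k,n-k)$.
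\end{Prop}

\begin{proof}
We reduce an interval of steps as follows. First delete the idle steps. Then repeatedly delete a push and a pop, in either order, that are adjacent in the remaining list, and call them \emph{partners}. The steps left at the end are all of one kind.

Reduce the intervals $[1,m]$ and $[m+1,t]$ of $h$ separately. This leaves $k$ and $n-k$ pushes respectively. For $\eta\in\F^n$, define inputs $x(\eta)\in\F^t$ recursively in time:
\begin{itemize}
\item at the $i$-th remaining push, the input is $\eta_i$;
\item at an idle step, and at the earlier of two partners, the input is $0$;
\item at the later of two partners, the input is the output of the earlier one.
\end{itemize}
The register after the later partner equals the register before the earlier one. Indeed, by induction on the order of deletion, the steps between them have no net effect on the register, and the partners apply mutually inverse maps $\Phi_N^{\pm1}$. Consequently $B_hx(\eta)=B^{(n)}\eta$, and the outputs at the remaining pushes are $Y^{(n)}\eta$.

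Reduce the whole interval $[1,t]$ of $\bar h$. This leaves $n$ pushes, and the same rule gives inputs $\bar x(\eta)$ with $B_{\bar h}\bar x(\eta)=B^{(n)}\eta$. Thus $x(\eta)$ and $\bar x(\eta)$ define an element $c(\eta)$ of $C=C_{h\bar h}$, which is linear in $\eta$.

Now let $\eta\in\F^k\times\{0\}$ and suppose that $c(\eta)\in C_-\oplus C_+$. Then the part of $c(\eta)$ up to step $m$, extended by zero, lies in $C$. In particular, the input $x^*=(x_1(\eta),\dots,x_m(\eta),0,\dots,0)$ produces only zero outputs after step $m$. On the other hand, each $x_j(\eta)$ with $j>m$ is either zero or the output at a step $j'$ with $m<j'<j$. Induction on $j$ gives $x(\eta)=x^*$. Hence $(Y^{(n)}\eta)_j=0$ for $k<j\le n$.

By \eqref{eq:Yn}, the kernel of the resulting map $\F^k\to C/(C_-\oplus C_+)$ is thus contained in the kernel of the matrix in Lemma \ref{lem:hankel}. So the map has rank at least $\min(k,n-k)$.
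\end{proof}

\subsection{Counting statistics of the particles}

Let $\PP(h)\coloneqq2^{-t}\|\psi_h\|^2$. This is the physical probability of $h$ when the inputs are chosen uniformly and the outputs are measured. It involves only the XX circuit.

Let $r(\zeta)$ be the response of the one-particle XX circuit, which has $\beta=\gamma=\cos\theta$ and $\alpha=\delta=i\sin\theta$. The lower triangular Toeplitz matrices $T_n=(r_{j-i})_{1\le j,i\le n}$ are blocks of unitary matrices, hence contractions. Therefore $r$ is analytic and bounded by $1$ in the unit disc. Lemma \ref{lem:response} gives
\be
(1+\zeta)\,r=\cos\theta\,(1+\zeta r^2).
\ee
At almost every boundary point with $|r(e^{i\omega})|=1$, this forces $|1+e^{i\omega}|\le2\cos\theta$. So $|r(e^{i\omega})|<1$ for almost all $|\omega|<2\theta$. It follows that
\be
f(z)\coloneqq\int_{-\pi}^{\pi}\log\frac{1+|r(e^{i\omega})|^2+z\,(1-|r(e^{i\omega})|^2)}{2}\,\frac{d\omega}{2\pi}
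\ee
is smooth and strictly increasing on $[0,\infty)$, with $f'(0)>0$.

\begin{Lem}\label{lem:counting}
For fixed $z_1,z_2>0$ we have, uniformly in $0\le m\le t$,
\be
\log\EE_\PP\big[z_1^{N_m}z_2^{N_t-N_m}\big]=mf(z_1)+(t-m)f(z_2)+o(t).
\ee
\end{Lem}

\begin{proof}
Use a separate fermionic probe mode for each step, ordered to the left of the bath. At a given step of a history, all other probe modes have definite occupation numbers. The Jordan--Wigner strings therefore only change $\psi_h$ by a sign. So $\PP$ is the distribution of inputs and outputs for free fermions, with a one-particle unitary $\mathsf u$ on $\C^t\oplus\C^L$ whose upper left block is $T=T_t$.

Let $Z$ be diagonal, with first $m$ entries $z_1$ and remaining $t-m$ entries $z_2$. Let $\Gamma$ denote second quantization. As in \cite{Kli}, the identity $\tr\Gamma(X)=\det(1+X)$ gives
\be\label{eq:det}
\begin{split}
\EE_\PP\big[z_1^{N_m}z_2^{N_t-N_m}\big]&=2^{-t}\tr\Gamma\big((Z\oplus0)\,\mathsf u^\dagger(Z^{-1}\oplus1)\,\mathsf u\big)\\
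&=2^{-t}\det\big(1+Z^{1/2}(1-T^\dagger T+T^\dagger Z^{-1}T)Z^{1/2}\big).
\end{split}
\ee
Put $T'=T_m\oplus T_{t-m}$. Since $\sum_j|r_j|^2\le1$, the trace norm satisfies
\be
\|T-T'\|_1^2\le t\,\|T-T'\|_2^2\le t\sum_j\min(j,t)|r_j|^2=o(t^2).
\ee
For any contraction $T$, the matrix in the determinant \eqref{eq:det} is at least $1$. Moreover, $|\log\det X-\log\det X'|\le\|X-X'\|_1$ for $X,X'\ge1$. Thus replacing $T$ by $T'$ changes the logarithm of \eqref{eq:det} by $o(t)$. After this replacement, \eqref{eq:det} is a product of two factors of the form $2^{-n}\det(1+z+(1-z)T_n^\dagger T_n)$.

The Avram--Parter theorem \cite{Avr,Par} states that $\frac1n\tr g(T_n^\dagger T_n)\to\int g(|r|^2)\,d\omega/2\pi$ for every bounded symbol $r$ and every continuous $g$ on $[0,\|r\|_\infty^2]$. So the logarithm of such a factor is $nf(z)+o(n)$. The maximum of these errors over $n\le t$ is $o(t)$.
\end{proof}

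\subsection{The Euclidean weight of a history}

We now pass from $\PP$ to $\QQ$. Put
\be
\rho_h\coloneqq6^{-t}\sum_{w\text{ with history }h}A(w)\ket\Omega\bra\Omega A(w)^\dagger .
\ee
For a set $\CE$ of histories let $\rho_\CE=\sum_{h\in\CE}\rho_h$, and let $\rho$ be the sum over all histories. By \eqref{eq:Aw} and \eqref{eq:IM},
\be\label{eq:PQ}
\PP(\CE)=\tr\rho_\CE,\qquad\QQ(\CE)=\tr(\rho_\CE\rho)\big/\tr\rho^2 .
\ee
To bound the purity $\tr\rho^2$ from below, we use that histories with few particles can only reach a small part of the register.

\begin{Lem}\label{lem:rank}
Let $1\le M\le t$ be an integer and let $\CE_M=\{h\mid\max_mN_m(h)\le M\}$. Then $\rho_{\CE_M}$ has rank at most $(6et/M)^M$. Consequently,
\be\label{eq:purity}
\tr\rho^2\ge\PP(\CE_M)^2\,(6et/M)^{-M}.
\ee
\end{Lem}

\begin{proof}
For $N\le M$, choose $s\in\Sigma_{L,N}$ with all particles on the first $M$ sites, and put
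\be
W_N\coloneqq\CF_s(\F^M\times\{0\})\subseteq\F^L .
\ee
Moves within the first $M$ sites map $\F^M\times\{0\}$ onto itself. Hence $W_N$ does not depend on $s$, and it has dimension $M$. For $N<M$, choose $s'\in\Sigma_{L,N+1}$ in the same way. The same observation for $L+1$ sites gives
\be
\Phi_N(\F\times W_N)=\CF_{1s}(\F^{M+1}\times\{0\})=\CF_{0s'}(\F^{M+1}\times\{0\})=\F\times W_{N+1}.
\ee
So pushes and pops preserve the family $(W_N)_{N\le M}$. Since $0\in W_0$, we get $B_hx\in W_{N_t(h)}$ for all admissible $h\in\CE_M$ and all $x$. By \eqref{eq:Aw}, the rank of $\rho_{\CE_M}$ is at most
\be
3^M\sum_{N\le M}\binom{2t}{N}\le(6et/M)^M .
\ee
Finally, $\tr\rho^2\ge\tr\rho_{\CE_M}^2$, and \eqref{eq:purity} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{Prop}\label{prop:drift}
There are $\mu,c>0$ such that $\QQ(N_t<\mu t)\le e^{-ct}$ for all large $t$.
\end{Prop}

\begin{proof}
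Since $f'(0)>0$, we can fix $z\in(0,1)$ so small that $\kappa\coloneqq zf'(z)$ satisfies
\be\label{eq:choice}
6ez^2<\kappa<\tfrac12 .
\ee
Consider the tilted distribution $\PP_z(h)=z^{N_t(h)}\PP(h)/\EE_\PP[z^{N_t}]$. For fixed real $\lambda$, Lemma \ref{lem:counting} gives
\be
\log\EE_{\PP_z}[e^{\lambda N_m}]=m\big(f(ze^\lambda)-f(z)\big)+o(t),
\ee
and $f(ze^\lambda)-f(z)=\kappa\lambda+O(\lambda^2)$. Fix $0<\varepsilon<\kappa$. Chernoff's bound, with small $\lambda$ of both signs, shows that $\PP_z(|N_m-\kappa m|>\varepsilon t)$ is exponentially small in $t$, uniformly in $m$.

Put $M=\lfloor(\kappa+\varepsilon)t\rfloor$. By a union bound, for large $t$ the set of $h\in\CE_M$ with $N_t\ge(\kappa-\varepsilon)t$ has $\PP_z$-probability at least $1/2$. Undoing the tilt yields
\be
\PP(\CE_M)\ge\tfrac12\,z^{-(\kappa-\varepsilon)t}\,e^{tf(z)+o(t)} .
\ee
Insert this into \eqref{eq:purity} and let $\varepsilon\to0$. Using \eqref{eq:choice}, we obtain
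\be\label{eq:lower}
\liminf_{t\to\infty}\frac1t\log\tr\rho^2\ \ge\ 2f(z)+\kappa\log\frac{\kappa}{6ez^2}\ >\ 2f(z).
\ee

Now put $z'=z/2$ and choose $\mu>0$ with $f(z')-\mu\log z'<f(z)$. Let $\CE=\{N_t<\mu t\}$. The operator $\rho_h$ is supported in the sector with $N_t(h)$ particles. Together with Markov's inequality and Lemma \ref{lem:counting}, this gives
\be
\tr(\rho_\CE\rho)=\tr\rho_\CE^2\le\PP(\CE)^2\le\exp\big(2t\,(f(z')-\mu\log z')+o(t)\big).
\ee
The claim follows from \eqref{eq:PQ} and \eqref{eq:lower}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}

The upper bound in part 1 holds because each step contributes a space of dimension $6^4$. For the lower bound, Lemmas \ref{lem:measure} and \ref{lem:code} and Proposition \ref{prop:fixed} give
\be
S_t(m)\ge\log3\cdot\EE_\QQ\big[\min(N_m,N_t-N_m)_+\big].
\ee
As $N_m$ changes by at most one per step, it takes every integer value between $0$ and $N_t$. Since $\sum_{k=0}^n\min(k,n-k)=\lfloor n^2/4\rfloor$, Proposition \ref{prop:drift} yields
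\be
t\,S_t\ge\sum_{m=1}^{t-1}S_t(m)\ge\log3\cdot\EE_\QQ\lfloor N_t^2/4\rfloor\ge\frac{\log3}{4}\,\mu^2t^2\,(1-o(1)).
\ee
This proves part 1.

For part 2, decompose $J=\sum_{h,\bar h} J_{h\bar h}$ in the same way as $I_t$. The projections involved are products over the steps, so each $J_{h\bar h}$ still has Schmidt rank at most $\chi$ across every cut. If $I_{h\bar h}\neq0$ and $N_t(h)\ge\mu t$, choose $m$ with $N_m(h)=\lfloor N_t(h)/2\rfloor$. Across this cut, $I_{h\bar h}$ has a flat Schmidt spectrum of rank at least $3^{\lfloor\mu t/2\rfloor}$. Hence
\be
|\langle J_{h\bar h},I_{h\bar h}\rangle|\le\big(\chi\,3^{-\lfloor\mu t/2\rfloor}\big)^{1/2}\,\|J_{h\bar h}\|\,\|I_{h\bar h}\| .
\ee
Summing over all pairs with the Cauchy--Schwarz inequality, we get
\be
|\langle J,I_t\rangle|\big/\|I_t\|\le\big(\chi\,3^{-\lfloor\mu t/2\rfloor}\big)^{1/2}+\QQ(N_t<\mu t)^{1/2}.
\ee
Part 2 now follows from Proposition \ref{prop:drift}, after decreasing $c$. \hfill\qedsymbol

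\subsection{The braid limit}\label{sec:braid}

For $\theta=\pi/2$, the XX gate exchanges the two occupation numbers, up to a phase. If the bath starts in the word $s$, the outputs are $\sigma_n'=s_{2n-1}$, and the inputs $\sigma_1,\dots,\sigma_t$ can be read off from the final word. Thus
\be\label{eq:swap}
\bra s a(\bar h)^\dagger a(h)\ket s=\delta_{h,\bar h}\prod_{n=1}^t\delta_{\sigma_n',\,s_{2n-1}} .
\ee

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Taking $s=0^L$ in \eqref{eq:swap} gives $I_t=\sum_h\ket{C_{hh}}$, where $h$ runs over the histories with all $\sigma_n'=0$. Such a history has $n=N_t(h)$ pushes and $t-n$ idle steps.

The map $B^{(n)}$ is injective. Indeed, by \eqref{eq:phi}, the final colour of the $i$-th particle is its input $\eta_i$ plus a linear combination of $\eta_1,\dots,\eta_{i-1}$. Hence $\ket{C_{hh}}$ is the tensor product of one vector $\delta_{xx'}\delta_{\bar x\bar x'}$ for each idle step with the vector of the code
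\be
C^{(n)}=\{(\eta,Y^{(n)}\eta,\eta,Y^{(n)}\eta)\mid\eta\in\F^n\}.
\ee
Its squared norm is $9^{t-n}3^n$. So under $\QQ$ the $\sigma_n$ are independent, and equal to $1$ with probability $1/4$.

Consider the component of $I_t$ with $k$ pushes up to step $m$ and $k'$ pushes afterwards. On each side of the cut, apply the unitary, controlled by the occupation numbers, that moves the colours of the pushes to the front. The component becomes a product vector tensored with $\ket{C^{(k+k')}}$. For this code, $C_+$ consists of all $\eta$ with $\eta_1=\dots=\eta_k=0$, and $C_-$ is the kernel of the matrix in Lemma \ref{lem:hankel}. The entropy of the component is therefore $\min(k,k')\log3$. Lemma \ref{lem:measure} gives
\be
S_t(m)=\log3\cdot\EE_\QQ[\min(N_m,N_t-N_m)]+O(\log t).
\ee
The two binomial variables have means $m/4$ and $(t-m)/4$ and variances at most $t$, which proves the theorem.
\end{proof}

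\section{Square-root growth at infinite temperature}\label{sec:infinite}

We now use the data of Theorem \ref{thm:sqrt}. The influence matrix turns out to be a weighted version of the coloured Motzkin state, whose entanglement was shown to be of square-root order in \cite{MS}.

\subsection{The bath as a stack}

Here $\CK_N=(\C^d)^{\otimes N}$, and $\Phi_N$ places the new colour in front of the others. So the register is a stack. Initially each site is occupied independently with probability $p=d/(d+1)$, and the colours on the stack are maximally mixed.

By \eqref{eq:swap} and Lemma \ref{lem:separate}, only the components $I_{hh}$ are non-zero. Each is the scalar $\prod_np^{\sigma_n'}(1-p)^{1-\sigma_n'}$ times a tensor product of the following vectors:
\begin{itemize}
\item $\delta_{xx'}\delta_{\bar x\bar x'}$, of squared norm $d^2$, for each input colour that is output again, at the same step or later;
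\item $\delta_{x\bar x}$, of squared norm $d$, for each input colour that stays on the stack;
\item $d^{-1}\delta_{x'\bar x'}$, of squared norm $d^{-1}$, for each output colour that comes from the initial stack.
\end{itemize}
Put $H_n\coloneqq N_n-\min_{0\le j\le t}N_j$. There are $H_t$ factors of the second kind, $H_0$ of the third kind, and $\sum_n\sigma_n-H_t$ of the first kind. As $p/(1-p)=d$, we obtain
\be\label{eq:walk}
\QQ(h)\ \propto\ d^{\,2\sum_n(\sigma_n+\sigma_n')}\ d^{-H_0-H_t}.
\ee
The number of colours that are input up to step $m$ and output after it is
\be
\Lambda_m=H_m-\max\Big(\min_{n\le m}H_n,\ \min_{n\ge m}H_n\Big).
\ee
In particular,
\be\label{eq:Lambda}
H_m-H_0-H_t\le \Lambda_m\le H_m .
\ee

\begin{Lem}\label{lem:stack}
Uniformly in $m$, we have $S_t(m)=2\log d\cdot\EE_\QQ[\Lambda_m]+O(\log t)$.
\end{Lem}

\begin{proof}
The number $k=N_m-\min_{n\le m}N_n$ depends only on the steps up to $m$, and $k'=N_m-\min_{n\ge m}N_n$ depends only on the later steps. Moreover, $\Lambda_m=\min(k,k')$. Fix $k$ and $k'$. On each side, a unitary controlled by the history moves the $\Lambda_m$ colours that cross the cut to fixed positions. Every other factor of $I_{hh}$ then depends on one side only. So this component of $I_t$ is a product vector tensored with $\Lambda_m$ maximally entangled vectors of Schmidt rank $d^2$. Now apply Lemma \ref{lem:measure}.
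\end{proof}

\subsection{Proof of Theorem \ref{thm:sqrt}}

Without the last factor in \eqref{eq:walk}, $N_n$ is a symmetric random walk with steps $0,\pm1$ and step variance $\tau=2d^2/(1+d^2)^2<1/2$. Let $p_n(a,b)$ be the probability that this walk, started at $a\geq0$, stays non-negative and is at $b$ after $n$ steps. By the reflection principle,
\be
p_n(a,b)=\frac2\pi\int_0^\pi\big(1-\tau(1-\cos\omega)\big)^n\sin((a+1)\omega)\sin((b+1)\omega)\,d\omega .
\ee
Since $|\sin x|\le|x|$ and $0<1-\tau(1-\cos\omega)\le e^{-c\omega^2}$, this gives the first of the bounds
\be\label{eq:kernel}
p_n(a,b)\le C(a+1)(b+1)\,n^{-3/2},\qquad p_n(0,0)\ge c\,n^{-3/2}.
\ee
The second follows by restricting the integral to $\omega\le n^{-1/2}$. Here and below, constants depend only on $d$.

The mean of $d^{-H_0-H_t}$ for the unweighted walk is at least $p_t(0,0)$. Dropping the condition that $H$ touches zero, we therefore get
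\be\label{eq:joint}
\QQ(H_0=a,\,H_m=x,\,H_t=b)\le C\,t^{3/2}\,d^{-a-b}\,p_m(a,x)\,p_{t-m}(x,b).
\ee

For the lower bound, take $m=\lfloor t/2\rfloor$. Summing \eqref{eq:joint} over $x$ and using \eqref{eq:kernel} shows that $\EE_\QQ[H_0+H_t]\le C$. Summing it over $a$ and $b$ shows that $\QQ(H_m=x)\le C(x+1)^2t^{-3/2}$. Hence $\QQ(H_m\le\varepsilon\sqrt t)\le1/2$ for a small $\varepsilon>0$ and all large $t$. By \eqref{eq:Lambda}, $\EE_\QQ[\Lambda_m]\ge\varepsilon\sqrt t/2-C$.

For the upper bound, the symmetry of the right side of \eqref{eq:joint} allows us to assume $m\le t/2$. Applying \eqref{eq:kernel} to $p_{t-m}$ gives
\be\label{eq:upper}
\EE_\QQ[H_m]\le C\sum_{a\ge0}d^{-a}\sum_{x\ge0}(x+1)^2p_m(a,x).
\ee
One step of the walk leaves the mean of $x+1$ unchanged and increases the mean of $(x+1)^3$ by $3\tau(x+1)$. Both functions vanish at $x=-1$. Consequently,
\be
\sum_x(x+1)\,p_m(a,x)=a+1,\qquad\sum_x(x+1)^3p_m(a,x)=(a+1)^3+3\tau m(a+1).
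\ee
By the Cauchy--Schwarz inequality, the inner sum in \eqref{eq:upper} is at most $(a+1)\sqrt{(a+1)^2+3\tau m}$. Thus $\EE_\QQ[\Lambda_m]\le\EE_\QQ[H_m]\le C\sqrt t$ for all $m$. Both bounds of the theorem now follow from Lemma \ref{lem:stack}. \hfill\qedsymbol

\appendix

\section{Notation}

\begin{itemize}
\item $V=K_0\oplus K_1$ is the space of one site, $\varphi$ is the colour gate, and $G=e^{i\theta E}$ is the gate of the circuit. The field $\F$ has three elements.
\item $I_t$ is the influence matrix for $t$ steps and a bath of $L=2t$ sites. Its entropy at the cut $m$ is $S_t(m)$, and $S_t=\max_mS_t(m)$.
\item $\CF$ is the twist, $\CK_N$ is the register of the $N$-particle sector, and $\Phi_N$ is the action of a push.
\item $h$ is a history of input and output occupation numbers, and $N_m(h)$ is the net number of particles injected in the first $m$ steps.
\item $\PP$ is the physical distribution of histories for an initially empty bath. $\QQ$ is the distribution defined by the Euclidean norm of $I_t$.
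\item $r$ and $y$ are the responses of the one-particle XX circuit and of the colour circuit.
\end{itemize}

\end{document}
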